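\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\TREE}{TREE}
\DeclareMathOperator{\vol}{vol}

\title{The Price of Explainability is the Optimal\\ Approximation Ratio for Explainable Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that it is NP-hard to approximate the best explainable $k$-means clustering within a factor of $\Omega(k)$. Gupta, Pittu, Svensson, and Yuan (2023) gave an $O(k\log\log k)$ approximation, proved $\Omega(\log k)$ hardness, and asked whether the problem can be approximated much better than its price of explainability. Our result shows that it cannot. More generally, for $k$-means, $k$-medians, and their $\ell_p$ versions, an approximation ratio of the order of the price is attainable in time $k^{O(k)}\mathrm{poly}$, and no asymptotically smaller ratio is attainable in fixed-parameter time unless $\mathrm{FPT}=\mathrm{W[2]}$. We also prove $(1-\varepsilon)\ln k$ hardness for $k$-medians in $\ell_1$, and nearly tight hardness for $k$-means algorithms that may use $(1+\delta)k$ leaves.
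\end{abstract}

\section{Introduction}
In this paper, we determine how well an efficient algorithm can approximate the best explainable clustering of a data set. We work in the model of \citet*{DFMR20}, in which a clustering is described by a \emph{threshold tree}. This is a binary tree whose internal nodes carry cuts $(j,\theta)$. A point $x$ moves to the left child if $x_j\le\theta$ and to the right child otherwise, and the points that arrive at the same leaf form a cluster. Fix integers $1\le z\le p$ and write $\|\cdot\|$ for the $\ell_p$ norm. If a tree $\calT$ divides a finite multiset $X\subset\bbR^d$ into clusters $P_1,P_2,\dots$, its cost is
$$
\cost(X,\calT)=\sum_i\;\min_{\mu\in\bbR^d}\sum_{x\in P_i}\|x-\mu\|^z .
$$
The case $p=z=2$ is $k$-means, and the case $p=z=1$ is $k$-medians in $\ell_1$. Let $\TREE_k(X)$ be the least cost of a tree with at most $k$ leaves, and let $\OPT_k(X)$ be the least cost of an arbitrary partition into at most $k$ clusters. The \emph{price of explainability} is
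$$
\rho(k)=\sup_X\ \TREE_k(X)/\OPT_k(X),
$$
where $X$ ranges over data sets of all dimensions with $\OPT_k(X)>0$.

\citet{DFMR20} proved that $\rho(k)=O(k)$ for $k$-medians and $\rho(k)=O(k^2)$ for $k$-means. \citet{MS21}, \citet*{GJPS21}, and \citet*{EMN22} reduced these bounds to $\mathrm{polylog}\,k$ and $k\,\mathrm{polylog}\,k$ using random cuts. The last two papers also proved that $\rho(k)=\Omega(k)$ for $k$-means. \citet{MS23} then showed that the \textsc{RandomCoordinateCut} algorithm for $k$-medians loses a factor of at most $2\ln k+2$ relative to any $k$ reference centers. \citet*{GPSY23} obtained the sharp bound $1+H_{k-1}$ for this algorithm, together with an $O(k\log\log k)$ bound for $k$-means.

All these guarantees compare the tree with the best \emph{unconstrained} clustering. The matching lower bounds only say that some data sets have no good tree. A user who has decided to use a tree wants something different: if the data set has a good tree, the algorithm should find one. The right benchmark for this purpose is $\TREE_k(X)$, and we say that an algorithm is an $\alpha$-approximation if it returns a tree with at most $k$ leaves and cost at most $\alpha\TREE_k(X)$. \citet{GPSY23} proved that a ratio of $(\frac12-o(1))\ln k$ is NP-hard for both objectives. For $k$-means, this leaves an exponential gap between $\log k$ and $k\log\log k$. They raised the question of whether the problem has an approximation ratio significantly smaller than its price.

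\medskip
\textbf{Our Results.} We answer this question in the negative. Below, $N$ is the size of the input, $f$ is an arbitrary computable function, and hidden constants depend only on $p$ and $z$.

\begin{theorem}\label{thm:means}
It is NP-hard to approximate explainable $k$-means within a factor of $k/600$. Under the Exponential Time Hypothesis (ETH), no algorithm with running time $f(k)N^{o(k)}$ achieves this factor. For all $2\le z\le p$, the same statements hold with a factor of $\Omega(k^{z-1})$.
\end{theorem}

Hence the algorithm of \citet{GPSY23} is optimal up to a factor of $O(\log\log k)$. The hardness holds even on data sets that are promised to have a tree of cost $(1+O(1/k))\OPT_k$. Also, the best tree can be found exactly in time $N^{O(k)}$. So under ETH, beating the ratio $k/600$ takes essentially as long as exhaustive search.

This phenomenon is not special to $k$-means. We give a reduction that turns \emph{any} data set with no good tree into a proof of hardness. Together with a matching algorithm, it shows that the price is the best possible ratio for every objective above. The proof does not need to know the value of the price.

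\begin{theorem}\label{thm:price}
For all integers $1\le z\le p$, the following statements hold.
\begin{enumerate}
\item[(a)] There is an $O(\rho(k))$-approximation algorithm with running time $k^{O(k)}N^{O(1)}$.
\item[(b)] Let $\alpha(k)=o(\rho(k))$ be a computable function with rational values. Unless $\mathrm{FPT}=\mathrm{W[2]}$, there is no $\alpha(k)$-approximation algorithm with running time $f(k)N^{O(1)}$.
\end{enumerate}
\end{theorem}

For $k$-medians, the reduction preserves even the leading constant.

\begin{theorem}\label{thm:medians}
For every $\varepsilon>0$, it is NP-hard to approximate explainable $k$-medians in $\ell_1$ within a factor of $(1-\varepsilon)\ln k$.
\end{theorem}

In this theorem, the algorithm may be given $k$ reference centers of cost at most $B$, with the promise that some tree also has cost at most $B$. It is still hard to find a tree of cost $(1-\varepsilon)B\ln k$. \textsc{RandomCoordinateCut} attains expected cost $(1+o(1))B\ln k$ without the promise and without reading the data.

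Finally, we consider algorithms that may use extra leaves. For $k$-means, \citet{MS22} construct a tree with $(1+\delta)k$ leaves and cost $O(\frac1\delta\log^2k\log\log k)\OPT_k(X)$, both in expectation. We show that comparing with $\TREE_k(X)$ does not lead to a much better guarantee.

\begin{theorem}\label{thm:bi}
There is a constant $\gamma=\gamma(p,z)>0$ with the following property. Let $\delta=\delta(k)$ be computable in time polynomial in $k$, with $(\ln^7k)/k\le\delta\le1/200$ for all large $k$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm finds, for all large $k$ and all $X$, a tree with at most $(1+\delta)k$ leaves and cost at most
$$
\gamma\cdot\frac{\ln^z(\delta k)}{\delta^{z-1}}\cdot\TREE_k(X).
$$
\end{theorem}

For $k$-means and $\delta\ge k^{-0.99}$, the factor is $\Omega(\frac1\delta\log^2k)$, which is tight up to $O(\log\log k)$. For $k$-medians, the factor remains $\Omega(\log k)$ even with $k/200$ extra leaves.

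All four lower bounds use one gadget, which we call a \emph{lock}. The first three start from the exact Hitting Set problem and do not use the PCP theorem.

\medskip
\textbf{Related Work.} \citet*{BFG22} began the study of the complexity of finding the best tree. For $n$ points in $\bbR^d$, they gave exact algorithms with running times $(4nd)^{k+O(1)}$ and $n^{2d+O(1)}$. They proved that the exact problem is NP-hard and, under ETH, cannot be solved in time $f(k)n^{o(k)}$. They also proved inapproximability for a different objective, the number of points that must be deleted to make a given clustering explainable. \citet{Laber22} proved APX-hardness of explainable clustering, and the logarithmic bound of \citet{GPSY23} is the strongest previous hardness result known to us.

The price of explainability in low dimensions was studied by \citet{LM21}, \citet{EMN22}, and \citet{CH22}. For $z=p$, \citet{GJPS21} gave an algorithm with ratio $O(k^{p-1}\log^2k)$, so Theorem~\ref{thm:means} is nearly tight for these objectives too; see also \citet{Kulkarni26} for recent work on this setting. Trees with extra leaves were proposed by \citet*{FMR20}.

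We borrow several ingredients. Hitting Set is also the starting point of the reductions of \citet{BFG22} and \citet{GPSY23}. Using many copies of a point to reserve a leaf is standard and appears, for example, in the latter paper. The data sets to which we attach locks are variants of known examples with a high price, due to \citet{GPSY23} in Section~\ref{sec:medians}, \citet{GJPS21} in Section~\ref{sec:one}, and \citet{MS22} in Section~\ref{sec:bi}. The new ingredient is the lock, which hides a good tree inside such an example.

\section{Locked Instances}\label{sec:locks}
In this section, we define the reduction. An instance of Hitting Set consists of a finite set $U$, a nonempty family $\calF$ of nonempty subsets of $U$, and an integer $1\le t\le|U|$. Let $\tau$ be the least size of a subset of $U$ that intersects every member of $\calF$. We use the following known results.
\begin{itemize}
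\item Deciding whether $\tau\le t$ is NP-hard \citep{Karp72} and W[2]-hard with parameter $t$ \citep{DF95}. Under ETH, it cannot be done in time $f(t)(|U|+|\calF|)^{o(t)}$ \citep{CHKX06}. The last two results hold already for the special case Dominating Set.
\item It is NP-hard to distinguish $\tau\le t$ from $\tau\ge2t$ \citep{BGLR93}.
\end{itemize}
We may assume that $t$ exceeds any given constant. For the first item, add singleton sets on new elements and increase $t$ accordingly. For the second, take disjoint copies of the instance.

A \emph{base instance} is a multiset $X\subset\bbR^d$ partitioned into clusters $X_1,\dots,X_K$, together with centers $c^1,\dots,c^K$ at pairwise distance at least $1$. Its cost is
$$
V=\sum_{g=1}^K\sum_{x\in X_g}\|x-c^g\|^z .
$$
The idea of the reduction is as follows. We write the index of each point's cluster in new coordinates, at a tiny scale. A tree that cuts on these coordinates recovers the clusters and pays only $V$. We then add \emph{guards}, which make such cuts expensive. Each set in $\calF$ has its own guards, and they can be moved out of the way by choosing an element of the set. Every such choice uses up one of $t$ \emph{keys}.

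Fix a base instance, an instance of Hitting Set, a nonempty set $Z\subseteq[K]$ of \emph{locked} clusters, and a number $\Lambda\ge1$. Let
$$
w=\lceil2^z\Lambda\rceil,\qquad G=w\,|Z|\,|\calF|\,(K+1),\qquad \eta=\frac1{G\,(t|U|+2)},\qquad W=\frac{w}{\eta^z}.
$$
The new space has $d$ \emph{base} coordinates, a \emph{key} coordinate for each $(i,e)\in[t]\times U$, and a \emph{label} coordinate for each $h\in[K]$. For $x\in\bbR^d$, $I\subseteq[t]\times U$, and $J\subseteq[K]$, let $(x;I;J)$ be the point with base part $x$, value $\eta$ in the coordinates of $I$ and $J$, and value $0$ in all other coordinates. The \emph{locked instance} $Y$ consists of the following points.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllc}
\hline
name & point & one for each & copies\\
\hline
data point & $(x;\,\varnothing;\,\{g\})$ & $g\in[K]$, $x\in X_g$ & $1$\\
anchor & $(c^g;\,\varnothing;\,\{g\})$ & $g\in Z$ & $W$\\
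$i$-th key & $(c^g;\,\{i\}\times U;\,\{g\})$ & $g\in Z$, $i\in[t]$ & $W$\\
guard of $S$ & $(c^g;\,[t]\times S;\,J)$ & $g\in Z$, $S\in\calF$, $J\subseteq[K]$ with $|J|\le1$ & $w$\\
\hline
\end{tabular}
\end{center}
The points created for index $g$ form \emph{group} $g$. Its anchor, keys, and guards form \emph{lock} $g$. We call anchors and keys \emph{heavy} points. There are $G$ guards, counted with multiplicity. The number of leaves allowed for $Y$ is
$$
k=K+t|Z| .
$$
The instance $Y$, with all copies written out, can be constructed in time polynomial in $\Lambda$ and the sizes of the two given instances.

Our main technical result describes what happens when every cluster is locked.

\begin{theorem}\label{thm:transfer}
Let $Z=[K]$, so that $k=(t+1)K$. If $\tau\le t$, then $\TREE_k(Y)\le V+1$. If $\tau>t$, then $\TREE_k(Y)\ge\min\{\Lambda,\TREE_K(X)\}$.
\end{theorem}

The cost of a given tree can be computed to any precision in polynomial time by convex minimization. So an algorithm whose ratio is below the gap between the two cases can tell them apart.

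\medskip
\textbf{Organization.} In Section~\ref{sec:medians}, we derive Theorem~\ref{thm:medians} from Theorem~\ref{thm:transfer}. Sections~\ref{sec:open} and~\ref{sec:cheap} establish the basic properties of locks. In Section~\ref{sec:one}, we use a single lock to prove Theorem~\ref{thm:means}, and in Section~\ref{sec:general} we prove Theorem~\ref{thm:transfer}. Theorems~\ref{thm:price} and~\ref{thm:bi} are proved in Sections~\ref{sec:price} and~\ref{sec:bi}.

\subsection{Explainable $k$-Medians via Locked Instances}\label{sec:medians}
To apply Theorem~\ref{thm:transfer}, we need an explicit base instance with a high price in which $K$ is a large power of $t$.

\begin{proof}[Proof of Theorem~\ref{thm:medians}]
Fix an integer $r\ge4$, and let $s=\lceil r^2\ln(t+1)\rceil$ and $d=rs$. A given $s$-element subset of $[d]$ is disjoint from a uniformly random $s$-element subset with probability
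$$
\prod_{i=0}^{s-1}\Big(1-\frac s{d-i}\Big)\ge\Big(1-\frac1{r-1}\Big)^s\ge e^{-s/(r-2)} .
$$
There are fewer than $e^d$ subsets. Hence the greedy covering algorithm finds a family $\calA$ of at most $\lceil d\,e^{s/(r-2)}\rceil$ subsets of size $s$ such that every subset of size at most $s$ is disjoint from some member of $\calA$. This takes time $2^{O(d)}$, which is polynomial in $t$ for fixed $r$.

The centers of the base instance are the origin and the indicator vectors of the sets in $\calA$, so $K=|\calA|+1$. Each cluster contains $2s^2$ copies of its center. The cluster of the origin also contains the $d$ standard basis vectors. Thus, $V=d$.

We claim that $\TREE_K(X)\ge s(s-1)$. A leaf with two different centers costs at least $2s^2$, so consider a tree with exactly one center in each of its $K$ leaves. All its thresholds lie in $[0,1)$. The coordinates cut on the path to the origin intersect every set in $\calA$, so there are more than $s$ of them. The basis vector of each such coordinate shares a leaf with a nonzero center, which is at distance at least $s-1$ from it. Pair each of these vectors with its own copy of that center; this is possible because $d\le 2s^2$. By the triangle inequality, each pair contributes at least $s-1$ to the cost. This proves the claim.

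Theorem~\ref{thm:transfer} with $\Lambda=s(s-1)$ now gives a gap of $s(s-1)/(rs+1)\ge(s-2)/r$. On the other hand,
$$
\ln k=\ln K+\ln(t+1)\le\frac s{r-2}+\frac s{r^2}+O(\log d).
$$
So the gap exceeds $(1-\varepsilon)\ln k$ if we choose first $r$ and then $t$ large enough.
\end{proof}

The $k$ heavy points of $Y$ are reference centers of cost at most $V+1$, whatever the value of $\tau$ (see the estimate for guards in the next proof). This justifies the remark after Theorem~\ref{thm:medians}.

\subsection{Opening the Locks}\label{sec:open}
We first show that a small hitting set gives a good tree. The set $Z$ is arbitrary here and in Section~\ref{sec:cheap}.

\begin{lemma}\label{lem:yes}
If $\tau\le t$, then $\TREE_k(Y)\le V+1$.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_t$ be a hitting set, with repetitions if necessary. Cut on the key coordinates $(1,e_1),\dots,(t,e_t)$ at threshold $0$, making each cut in the left child of the previous one. The right child of the $i$-th cut receives the $i$-th key of every lock, some guards, and nothing else. These points have $|Z|$ different base parts. So base cuts divide them into $|Z|$ leaves, each containing one key and some guards of the same lock.

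Every guard goes right at one of the $t$ cuts, because its set contains some $e_i$. Only data points and anchors remain after the last cut. We separate them by group using at most $K-1$ label cuts. The tree has at most $t|Z|+K=k$ leaves.

Use $(c^g;\varnothing;\{g\})$ as the center for the data points and the anchor of group $g$. These leaves cost $V$ in total. In every other leaf, use the key as the center. A guard differs from a key of its lock by $\eta$ in at most $t|U|+2$ coordinates. So their distance is at most $1/G$, and all guards together cost at most $1$.
\end{proof}

\subsection{Cheap Trees}\label{sec:cheap}
We now show that a tree of small cost cannot bypass a lock without spending extra leaves. We repeatedly use the following observation.

\begin{claim}\label{cl:far}
If a cluster contains $m$ points at pairwise distance at least $D$, each with at least $b$ copies, then its cost is at least $(m-1)\,b\,(D/2)^z$.
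\end{claim}
\begin{proof}
At most one of these points is at distance less than $D/2$ from the center of the cluster.
\end{proof}

From now on, we assume that every cut of a tree for $Y$ sends some point of $Y$ to each child. Other cuts can be deleted without changing the clustering. Then every key cut and label cut has its threshold in $[0,\eta)$, and no key or label coordinate is cut twice on one path.

\begin{definition}
A tree $\calT$ is \emph{cheap} if $\cost(Y,\calT)<\Lambda$. A node is \emph{main} if the path from the root to it turns left at every key cut and every label cut. A main node $u$ is \emph{open} if every set in $\calF$ contains an element $e$ such that some coordinate $(i,e)$ is cut at a proper ancestor of $u$. Other main nodes are \emph{closed}. For $g\in Z$, let $\pi_g$ be the root-to-leaf path followed by the point $(c^g;\varnothing;\varnothing)$.
\end{definition}

All nodes of $\pi_g$ are main. Let $\ell_g$ be the number of closed nodes on $\pi_g$ that make a label cut. Let $n_g$ be the number of leaves that contain a point of lock $g$. The following is our key lemma.

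\begin{lemma}\label{lem:lock}
Let $\calT$ be a cheap tree with any number of leaves, and let $g\in Z$.
\begin{enumerate}
\item[(a)] No leaf contains two different heavy points, or points of two different locks.
\item[(b)] $n_g\ge t+1+\ell_g$.
\item[(c)] If $\pi_g$ contains an open node, then $n_g\ge\tau+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Different heavy points are at distance at least $\eta$ and have $W$ copies each. Points of different locks are at distance at least $1$ and have at least $w$ copies each. Since $W(\eta/2)^z=w/2^z\ge\Lambda$, the statement follows from Claim~\ref{cl:far}.

(b) The heavy points of lock $g$ occupy $t+1$ leaves. Let $u$ be a closed node on $\pi_g$ that cuts on label $h$. Since $u$ is closed, there is a set $S\in\calF$ such that no coordinate in $[t]\times S$ is cut above $u$. Assign to $u$ the guard
$$
y_u=\begin{cases}(c^g;\,[t]\times S;\,\{h\}),&\text{if }h\ne g;\\ (c^g;\,[t]\times S;\,\varnothing),&\text{if }h=g.\end{cases}
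$$
Label $h$ is not cut above $u$. So $y_u$ agrees with $(c^g;\varnothing;\varnothing)$ in every coordinate cut above $u$, and it reaches $u$. In label coordinate $h$, it differs from all heavy points of lock $g$. Therefore, its leaf contains none of them.

It remains to check that the guards $y_u$ lie in different leaves. If $h\ne g$, then $y_u$ enters the right subtree of $u$. These subtrees are disjoint, because $\pi_g$ turns left at every label cut. At most one node $u$ has $h=g$, and its guard never enters the right subtree of a label cut.

(c) Suppose that $\pi_g$ contains an open node. For every $S\in\calF$, the guard $(c^g;[t]\times S;\varnothing)$ follows $\pi_g$ up to the first key cut $(i,e)$ with $e\in S$, and turns right there. The elements $e$ of the cuts at which these guards leave $\pi_g$ form a hitting set. So there are at least $\tau$ such cuts. Their right subtrees are disjoint, and each contains a guard of lock $g$. None of them contains the anchor, whose key coordinates are all zero.
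\end{proof}

\begin{corollary}\label{cor:nolabel}
If $\tau>t$, the tree is cheap, and $n_g=t+1$, then $\pi_g$ contains no label cut.
\end{corollary}
\begin{proof}
By part (c), all nodes of $\pi_g$ are closed. By part (b), $\ell_g=0$.
\end{proof}

\section{Proof of Main Result}
Locking all clusters multiplies the number of leaves by $t+1$. For $k$-means, this would cost us a factor of $t+1$ in the hardness ratio. We avoid the loss by using a base instance in which the very first base cut is already too expensive. One lock is then enough.

\subsection{Special Case: One Lock}\label{sec:one}
A \emph{rod at position} $a\in\mathbb Z^d$ is the two-point cluster $\{a,a+\ONE\}$ with center $a+\frac12\ONE$, where $\ONE$ is the all-ones vector. A cut $(j,\theta)$ sends both points of the rod left if $a_j<\lfloor\theta\rfloor$, and both right if $a_j>\lfloor\theta\rfloor$. If $a_j=\lfloor\theta\rfloor$, it \emph{splits} the rod. A base instance made of $K$ rods has cost
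\begin{equation}\label{eq:V}
V=2^{1-z}K\,d^{z/p}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:means}]
Assume that $t\ge\max\{256,2^z\}$, and choose a prime $K$ with $t<K\le2t$. Let $d=K-1$. For $g\in[K]$, let $X_g$ be the rod at the position $a^g$ given by
$$
a^g_j=jg\bmod K\qquad(j=1,\dots,d).
$$
In every coordinate, the positions take each of the values $0,\dots,K-1$ exactly once.

We first show that different groups are far apart. Let $g\ne h$. As $j$ varies, $a^g_j-a^h_j$ runs over all nonzero residues modulo $K$. So $|a^g_j-a^h_j|<K/4$ for at most $2\lfloor K/4\rfloor\le d/2$ coordinates. The base parts of all points of group $g$ lie in $a^g+[0,1]^d$, and $K/4-1\ge K/8$. Hence any two points of different groups are at distance at least
$$
D=\frac K8\Big(\frac d2\Big)^{1/p}.
$$
Build $Y$ with $Z=\{1\}$ and $\Lambda=(D/2)^z$. Then $k=K+t$. If $\tau\le t$, then $\TREE_k(Y)\le V+1$ by Lemma~\ref{lem:yes}.

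Now suppose that $\tau>t$ and that some tree with at most $k$ leaves is cheap. By Claim~\ref{cl:far}, no leaf meets two groups. Lock $1$ occupies at least $t+1$ leaves, and each of the other $K-1$ groups occupies at least one. This accounts for all $k$ leaves. Therefore:
\begin{enumerate}
\item[(i)] for $g\ne1$, both points of rod $g$ lie in the same leaf;
\item[(ii)] $n_1=t+1$, and each point of rod $1$ shares a leaf with a point of lock $1$.
\end{enumerate}
Let $u$ be the first node of $\pi_1$ that does not make a key cut. All data points reach $u$, so $u$ is not a leaf. By Corollary~\ref{cor:nolabel}, it does not make a label cut. So it makes a base cut $(j,\theta)$. All base coordinates in $Y$ lie in $[0,K]$, and both children of $u$ are nonempty. Thus, $0\le\theta<K$, and the cut splits the rod $g$ with $a^g_j=\lfloor\theta\rfloor$. If $g\ne1$, this contradicts (i). If $g=1$, the cut separates one point of the rod from $c^1$, and hence from all points of lock $1$. This contradicts (ii). We conclude that $\TREE_k(Y)\ge\Lambda$.

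By~\eqref{eq:V},
$$
\frac\Lambda V=\frac{K^{z-1}}{8^z\cdot2^{1+z/p}}\ge\frac{K^{z-1}}{4\cdot8^z}.
$$
Since $k<2K$ and $V\ge1$, the gap $\Lambda/(V+1)$ is $\Omega(k^{z-1})$. For $k$-means, we have $\Lambda/V=K/256$ and $V=K(K-1)/2$, so the gap exceeds $k/600$. The reduction takes polynomial time and $k\le3t$. This gives both the NP-hardness and the ETH lower bound.
\end{proof}

For $k$-means, the tree of Lemma~\ref{lem:yes} is almost optimal even among unconstrained clusterings. Indeed, the counting that gave (i) applies to every partition of $Y$ into $k$ clusters of cost less than $\Lambda$. Such a partition pays $V/K$ for each of the rods $2,\dots,K$. Since $\Lambda\ge V$, we get $\OPT_k(Y)\ge(1-1/K)V$. So when $\tau\le t$, we have $\TREE_k(Y)\le(1+O(1/k))\OPT_k(Y)$.

\subsection{General Case}\label{sec:general}
\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The first statement is Lemma~\ref{lem:yes}. Suppose that $\tau>t$, and let $\calT$ be a cheap tree with at most $k=(t+1)K$ leaves. We show that $\cost(Y,\calT)\ge\TREE_K(X)$.

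There are exactly $k$ heavy points. By Lemma~\ref{lem:lock}(a), every leaf contains exactly one of them, and $n_g=t+1$ for all $g$.

We claim that every main node $u$ lies on some path $\pi_g$. There is a leaf at or below $u$, so a heavy point of some lock $g$ reaches $u$. The point $(c^g;\varnothing;\varnothing)$ goes the same way as this heavy point at base cuts. At all other cuts it turns left, as does the path to $u$. So it reaches $u$ as well.

The claim has two consequences. First, there are at most $K$ main leaves. Second, by Corollary~\ref{cor:nolabel}, no main node makes a label cut. Data points turn left at every key cut, so they visit only main nodes.

Now delete every key cut made at a main node together with its right subtree, and put its left subtree in its place. We obtain a tree $\calT'$ with at most $K$ leaves that has only base cuts. It partitions $X$ in the same way as $\calT$ partitions the data points. Deleting points or coordinates cannot increase the cost of a cluster. Therefore,
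$$
\cost(Y,\calT)\ge\cost(X,\calT')\ge\TREE_K(X).
$$
\end{proof}

\section{Matching the Price of Explainability}\label{sec:price}
In this section, we prove Theorem~\ref{thm:price}. We first show that a short list of cuts is enough to attain the price, whatever its value is.

\begin{lemma}\label{lem:cuts}
Let $C$ be a set of $k\ge2$ centers, and let $V=\sum_{x\in X}\min_{c\in C}\|x-c\|^z$. There is a list of at most $k^3$ cuts such that some tree with $k$ leaves uses only these cuts and has cost $O(\rho(k))\,V$. For rational inputs, the list can be found in polynomial time. Moreover, $\rho(k)=O(k^{3z})$.
\end{lemma}
\begin{proof}
Let $c(x)$ be the center nearest to $x$, and let $r_x=\|x-c(x)\|$.

\emph{Selecting coordinates.} For $\lambda\in\bbR^d_{\ge0}$, write $\|v\|_\lambda=(\sum_j\lambda_j|v_j|^p)^{1/p}$. Consider the following linear program in $\lambda\ge0$:
$$
\text{minimize }\sum_{x:\,r_x>0}r_x^{z-p}\,\|x-c(x)\|_\lambda^p\qquad
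\text{subject to }\ \|c-c'\|_\lambda^p=\|c-c'\|^p\ \text{ for all }c,c'\in C .
$$
The vector $\lambda=\ONE$ is feasible and has value $V$. Let $\lambda$ be an optimal basic solution. It has at most $\binom k2$ nonzero entries; call these coordinates \emph{selected}. Since $z\le p$, we have $b^z\le r^z+r^{z-p}b^p$ for all $b\ge0$ and $r>0$. Hence $\sum_x\|x-c(x)\|_\lambda^z\le2V$. To solve the program in polynomial time, we round the weights $r_x^{z-p}$ up to powers of $2$. This changes the bound to $3V$.

\emph{Rounding points.} Let $\tilde x_j$ be the value in $\{c_j:c\in C\}$ nearest to $x_j$, with ties broken downwards. Then $|\tilde x_j-c(x)_j|\le2|x_j-c(x)_j|$, and so
$$
\tilde V:=\sum_{x\in X}\|\tilde x-c(x)\|_\lambda^z=O(V).
$$
Our list consists of all cuts $(j,\theta)$ in which $j$ is selected and $\theta$ is the midpoint of two consecutive values in $\{c_j:c\in C\}$. No listed cut separates $x$ from $\tilde x$. Every cut on a selected coordinate that splits the rounded points and centers nontrivially splits them in the same way as some listed cut.

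Suppose that $\calT$ uses only listed cuts and has exactly one center in each leaf. Let $c_\calT(x)$ be the center in the leaf of $x$, and let $\Phi(\calT)=\sum_x\|\tilde x-c_\calT(x)\|_\lambda^z$. Distances between centers are preserved, so
$$
\|x-c_\calT(x)\|\le r_x+\|c(x)-c_\calT(x)\|_\lambda\le r_x+\|\tilde x-c(x)\|_\lambda+\|\tilde x-c_\calT(x)\|_\lambda .
$$
Thus, $\cost(X,\calT)=O(V+\Phi(\calT))$. It remains to find such a tree with small $\Phi$. We work with the rounded points, keep only the selected coordinates, and multiply coordinate $j$ by $\lambda_j^{1/p}$. This turns $\|\cdot\|_\lambda$ into the usual $\ell_p$ norm in at most $k^2$ dimensions.

\emph{A polynomial bound.} Build a tree from the top down. If the centers in a node have diameter $D>0$, then their range in some coordinate has length at least $D/k^2$. So two consecutive values in this coordinate are at least $D/k^3$ apart, and we cut halfway between them. If $\tilde x$ is first separated from $c(x)$ at this node, then $\|\tilde x-c(x)\|_\lambda\ge D/(2k^3)$, while $\|c(x)-c_\calT(x)\|_\lambda\le D$. Therefore, $\Phi(\calT)\le(1+2k^3)^z\tilde V$. Taking $C$ to be optimal, we get $\rho(k)=O(k^{3z})$. In particular, $\rho(k)$ is finite.

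\emph{The bound in terms of the price.} Let $X'$ consist of the rounded points and $M$ copies of each center. We have $\OPT_k(X')\le\tilde V$. So some tree $\calT$ with at most $k$ leaves has $\cost(X',\calT)\le\rho(k)\tilde V$, and we may assume that it uses only listed cuts. If $M$ is large enough, Claim~\ref{cl:far} shows that $\calT$ has exactly one center in each leaf. Take also $M\ge|X|$. Consider a leaf that contains the rounded points $P$ and the center $c$, and let $\mu$ be its optimal center. Then
$$
\sum_{\tilde x\in P}\|\tilde x-c\|_\lambda^z\le2^{z-1}\Big(\sum_{\tilde x\in P}\|\tilde x-\mu\|_\lambda^z+M\|c-\mu\|_\lambda^z\Big).
$$
Summing over the leaves gives $\Phi(\calT)\le2^{z-1}\rho(k)\tilde V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
(a) If $k=1$ or $X$ has at most $k$ distinct points, the problem is trivial. Otherwise, find $k$ centers of cost $O(\OPT_k(X))$. For fixed $z$, local search does this in polynomial time in every metric space \citep{GT08}. Compute the list from Lemma~\ref{lem:cuts}, try all $k^{O(k)}$ trees with $k$ leaves that use it, and return the best one. Its cost is $O(\rho(k))\OPT_k(X)\le O(\rho(k))\TREE_k(X)$.

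(b) Fix $t\ge1$. We claim that $\alpha((t+1)K)<\rho(K)$ for some $K$. Otherwise, as $K\to\infty$,
$$
\frac{\rho((t+1)K)}{\rho(K)}\ge\frac{\rho((t+1)K)}{\alpha((t+1)K)}\to\infty .
$$
Then $\rho$ grows faster than every polynomial along the powers of $t+1$, contrary to Lemma~\ref{lem:cuts}.

Take such a $K$, and let $k=(t+1)K$. By the definition of $\rho$, there is a data set $X$ with $K$ distinct centers of cost $V$ such that $\TREE_K(X)>\alpha(k)V$. We may assume that all coordinates are rational. Indeed, a small perturbation that preserves the order and the ties in each coordinate does not change which partitions are given by trees, and costs vary continuously. After scaling up, the centers are at pairwise distance at least $1$, and there is an integer $\Lambda$ with
$$
\alpha(k)(V+1)+1<\Lambda<\TREE_K(X).
$$
These strict inequalities can be verified by computing both costs to sufficient precision. So we can find suitable $K$, $X$, centers, and $\Lambda$ by exhaustive search, in time that depends only on $t$.

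Given an instance of Hitting Set with parameter $t$, build $Y$ with $Z=[K]$ and run the assumed algorithm. By Theorem~\ref{thm:transfer}, the returned tree has cost less than $\Lambda-1$ if $\tau\le t$, and at least $\Lambda$ otherwise. Since $k$ depends only on $t$, this is a fixed-parameter algorithm for Hitting Set.
\end{proof}

\section{Trees with Extra Leaves}\label{sec:bi}
We now prove Theorem~\ref{thm:bi}. A single lock is no longer enough, because the tree can open it with a few extra leaves. We also cannot lock every cluster, because then $\delta k$ could be much larger than $K$. Instead, we lock one cluster in $t+1$, and we reduce from the problem of distinguishing $\tau\le t$ from $\tau\ge2t$. In the second case, opening a lock wastes $t$ leaves, which is about one leaf per cluster. Throughout this section, $t$ is sufficiently large.

\subsection{Random Rods}
Set
$$
R=t^3,\qquad K=(t+1)R,\qquad k=K+tR,\qquad \Delta=\delta k,
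$$
$$
L=\big\lfloor\tfrac12\log_2\Delta\big\rfloor,\qquad q=\Big\lfloor\frac L{200\,\delta}\Big\rfloor,\qquad d=\lceil100\ln K\rceil,\qquad E=\ln^3k .
$$
The assumptions on $\delta$ give
\begin{equation}\label{eq:param}
8\le L\le q\le k,\qquad tR\ge k/3,\qquad 2^L(2E+1)\le\Delta,\qquad 2^L\cdot4E/R\le1/2 .
\end{equation}
The third inequality follows from $2^L\le\sqrt\Delta$ and $\Delta\ge\ln^7k$. The last one follows from $2^L\le\sqrt k\le2t^2$.

The base instance consists of $K$ rods at independent uniformly random positions in $[q]^d$. The first $R$ rods are locked, and the other $tR$ rods are \emph{free}. For $B\subseteq[q]^d$, let $\vol(B)=|B|/q^d$. Call $B$ a \emph{simple box} if it is defined by at most $L$ constraints of the form $a_j<i$, $a_j=i$, or $a_j>i$, with $i\in[q]$.

\begin{lemma}\label{lem:random}
With probability $1-o(1)$, the following properties hold.
\begin{enumerate}
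\item[(a)] Any two points of different groups are at distance at least $D=\frac q8(d/4)^{1/p}$.
\item[(b)] Every simple box $B$ contains the positions of at least $R\vol(B)/2-E$ locked rods and at least $tR\vol(B)/2-E$ free rods.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In each coordinate, two positions differ by at least $q/4$ with probability at least $\frac12-\frac1q\ge\frac38$. By Hoeffding's inequality, there are fewer than $d/4$ such coordinates with probability at most $e^{-d/32}\le K^{-3}$. Take a union bound over pairs, and use $q/4-1\ge q/8$.

(b) Each count is a binomial random variable. If its mean $m$ is at most $2E$, there is nothing to prove. Otherwise, by the Chernoff bound, it is less than $m/2$ with probability at most $e^{-m/8}\le e^{-E/4}$. There are only $(3dq+1)^L=e^{O(\ln^2k)}$ simple boxes.
\end{proof}

Assume that both properties hold, and build $Y$ with $\Lambda=\Delta(D/2)^z$.

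\subsection{Counting Extra Leaves}
\begin{lemma}\label{lem:bi}
If $\tau\ge2t$, then no tree with at most $k+\Delta$ leaves is cheap.
\end{lemma}
\begin{proof}
Suppose that $\calT$ is a cheap tree with at most $k+\Delta$ leaves. Let $m_g$ be the number of leaves that meet group $g$. Define the \emph{excess} of group $g$ as $\xi_g=m_g-1$ if $g$ is free, and $\xi_g=m_g-(t+1)$ if $g$ is locked. All excesses are nonnegative. For locked groups, Lemma~\ref{lem:lock}(b) gives $\xi_g\ge\ell_g$.

Let $Q$ be the sum, over all leaves, of the number of groups that meet the leaf minus one. By Claim~\ref{cl:far}, $Q\,(D/2)^z<\Lambda$. Also, $\sum_gm_g$ equals $Q$ plus the number of leaves, and $\sum_g\xi_g=\sum_gm_g-k$. Hence
\begin{equation}\label{eq:budget}
Q<\Delta\qquad\text{and}\qquad\sum_g\xi_g<2\Delta .
\end{equation}
We show that the top of the tree already exceeds this budget.

\emph{A walk on the main nodes.} Let every position $a\in[q]^d$ walk down from the root. At key cuts and label cuts, it turns left. At a base cut $(j,\theta)$, it turns left if $a_j<\lfloor\theta\rfloor$, turns right if $a_j>\lfloor\theta\rfloor$, and is absorbed if $a_j=\lfloor\theta\rfloor$. Let $B_u$ be the set of positions that reach node $u$. This set is a product of intervals. We consider only nodes for which it is nonempty.

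The positions absorbed at a node form its \emph{slab}. A node is \emph{active} if its slab is nonempty. The slab of an active node $u$ has volume at least $\vol(B_u)/q$. A node that is not active sends all of $B_u$ to the same child.

We stop the walk on arrival at a node $u$, before applying its cut, if one of the following conditions holds. The first condition that holds is the type of $u$.
\begin{itemize}
\item \emph{Thin:} $\vol(B_u)<4E/R$.
\item \emph{Deep:} $u$ has $L$ active proper ancestors.
\item \emph{Open:} $u$ is open.
\item \emph{Leaf:} $u$ is a leaf.
\end{itemize}
The walk branches only at active nodes. So there are at most $2^L$ stopping nodes and at most $2^L$ nonempty slabs. All sets $B_u$ and all nonempty slabs are simple boxes. The slabs and the boxes of the stopping nodes partition $[q]^d$. Let $\sigma$ be the total volume of the slabs. Let $\beta_{\rm thin}$, $\beta_{\rm deep}$, $\beta_{\rm open}$, and $\beta_{\rm leaf}$ be the total volumes of the stopping boxes of each type.

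By~\eqref{eq:param}, $\beta_{\rm thin}\le1/2$. A position that stops at a deep node has passed $L$ active nodes, so
$$
\sigma\ge\frac1q\sum_{u\text{ active}}\vol(B_u)\ge\frac Lq\,\beta_{\rm deep}.
$$
Using $L\le q$, we obtain
$$
\frac L{2q}\le\frac Lq\big(\sigma+\beta_{\rm deep}+\beta_{\rm open}+\beta_{\rm leaf}\big)\le2\big(\sigma+\beta_{\rm open}+\beta_{\rm leaf}\big).
$$
Since $L/q\ge200\delta$ and $tR\ge k/3$, this gives
\begin{equation}\label{eq:volume}
tR\,\big(\sigma+\beta_{\rm open}+\beta_{\rm leaf}\big)\ge\frac{50}3\Delta>16\Delta .
\end{equation}

We need one more observation. If $u$ is not thin, then by Lemma~\ref{lem:random}(b), the box $B_u$ contains the positions of at least $R\vol(B_u)/4>0$ locked rods. The node $u$ lies on $\pi_g$ for each of these rods $g$.

\emph{Open nodes.} By this observation, at least $R\beta_{\rm open}/4$ locks $g$ have an open node on $\pi_g$. By Lemma~\ref{lem:lock}(c), each of them has $\xi_g\ge\tau-t\ge t$. So~\eqref{eq:budget} implies
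\begin{equation}\label{eq:open}
tR\,\beta_{\rm open}<8\Delta .
\end{equation}

\emph{Slabs and leaves.} Let $F$ be the set of free rods whose positions are absorbed or stop at a node of leaf type. By Lemma~\ref{lem:random}(b),
$$
|F|\ge tR\,(\sigma+\beta_{\rm leaf})/2-2^{L+1}E .
$$
Call a rod $h\in F$ \emph{diverted} if the walk of its position passes a node that cuts on label $h$. The walk does not stop at this node, so the node is closed and not thin. In particular, it lies on $\pi_g$ for some locked $g$. Different diverted rods give different nodes. Hence there are at most $\sum_{g\in Z}\ell_g\le\sum_{g\in Z}\xi_g$ diverted rods.

If $h\in F$ is not diverted, then both of its data points follow the walk to its last node. If the position is absorbed there, then the rod is split and $\xi_h\ge1$. Otherwise, the rod lies in one of at most $2^L$ stopping leaves, and these leaves contain at most $Q+2^L$ rods in total. Adding the three cases and using~\eqref{eq:budget}, we get
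$$
|F|\le\sum_g\xi_g+Q+2^L<3\Delta+2^L .
$$
The two bounds on $|F|$ and~\eqref{eq:param} give $tR\,(\sigma+\beta_{\rm leaf})<8\Delta$. Together with~\eqref{eq:open}, this contradicts~\eqref{eq:volume}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
The construction takes polynomial time, and the properties in Lemma~\ref{lem:random} hold with probability $1-o(1)$. Assume that they hold. If $\tau\le t$, then $\TREE_k(Y)\le V+1\le2V$ by Lemma~\ref{lem:yes}. If $\tau\ge2t$, then every tree with at most $(1+\delta)k$ leaves costs at least $\Lambda$ by Lemma~\ref{lem:bi}. By~\eqref{eq:V}, the gap is at least
$$
\frac\Lambda{2V}=\frac{\Delta\,q^z}{4K\cdot8^z\cdot4^{z/p}}\ge\frac{\delta\,q^z}{16\cdot8^z}=\Omega\Big(\frac{\ln^z(\delta k)}{\delta^{z-1}}\Big).
$$
So for a sufficiently small $\gamma$, an algorithm as in the theorem would distinguish the two cases with high probability. This would imply $\mathrm{NP}\subseteq\mathrm{BPP}$.
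\end{proof}

\end{document}
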